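\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title{Liberation of noncompact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which easy liberations of the noncompact groups $O(p,q)$ and $U(p,q)$ exist as locally compact quantum groups. Half-liberation is possible for every real algebraic group, which answers a question of Banica, Curran and Speicher. Full liberation is not: for $p+q\geq3$ the free version of $O(p,q)$ has no translation invariant $*$-representation. In the unitary case exactly one series survives, and coamenability of the compact form is not sufficient. Without easiness, we prove that polynomial volume growth bounds the dimension of the compact quantum subgroups, in the directions expanded by a classical point.
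\end{abstract}

\maketitle

\section*{Introduction}

A compact semisimple Lie group comes with a family of noncompact real forms. Changing some signs in the equations of $O_n$ produces the groups $O(p,q)$, and these are again locally compact, with a Haar measure and a regular representation.

For quantum groups the change of signs still produces a Hopf $*$-algebra, but the existence of a locally compact quantum group in the sense of Kustermans and Vaes \cite{kva} becomes a serious problem. The situation is as follows:

\begin{enumerate}
\item For $q$-deformations the problem has a long history. Woronowicz showed in \cite{wo2} that quantum $SU(1,1)$ does not exist at the $C^*$-algebra level, and Koelink and Kustermans showed in \cite{kku} that its normalizer does. See \cite{djm} for recent progress in higher rank.

\item For liberations, where $ab=ba$ is weakened or removed, the compact theory is well developed. It starts with Wang's free quantum groups \cite{wan} and the easy quantum groups of Banica and Speicher \cite{bsp}. The orthogonal classification pursued in \cite{bcs} was completed by Raum and Weber \cite{rwe}, and the easy liberations of $U_n$ were found by Mang and Weber \cite{mwe}.

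\item Banica, Curran and Speicher asked in \cite[Section 8]{bcs} whether half-liberation extends to locally compact real algebraic groups, within the Kustermans--Vaes axioms. We know of no earlier answer to this, or to the same question for the other liberations.
\end{enumerate}

This paper deals with (3). Let $n=p+q$ with $p,q\geq1$. Each compact quantum group $O_n\subset G\subset U_n^+$ has an algebraic real form $G(p,q)$. We say that $G(p,q)$ is locally compact if its coordinates generate a locally compact quantum group which contains its classical version and its diagonal torus. The precise definition is in section 2. Our results are as follows:

\begin{enumerate}
\item \emph{Existence.} Every half-liberation of a real algebraic group gives a locally compact quantum group (Theorem 3.2).

\item \emph{Classification.} Let $G$ be easy, with $O_n\subset G\subset O_n^+$ or $U_n\subset G\subset U_n^+$. Then $G(p,q)$ is locally compact if and only if $G$ is $O_n$, $O_n^*$, or a member $U_{n,w}$, $w\geq1$, of the cyclic series (Theorem 6.2).

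\item \emph{Structure.} In a locally compact matrix quantum group with tracial Haar weight and polynomial volume growth, each compact quantum subgroup has finite dimension in the directions expanded by a classical point (Theorem 7.2). For the liberations of $O(p,q)$, easy or not, this forces the diagonal group to be virtually nilpotent (Theorem 7.3).
\end{enumerate}

The existence part is a direct adaptation of the crossed product models of Bichon and Dubois-Violette \cite{bdv} and of Banica and Bichon \cite{bbi}; see also \cite{bny}. The main new ingredient is the obstruction. A symmetric random walk on a locally compact group returns near the origin with at least exponentially small probability, and we show that this remains true for any Hopf $*$-algebra having a translation invariant representation. In the free case we then construct a symmetric walk which never returns. The argument uses no Haar weight and does not require the coordinates to generate, so it cannot be circumvented by enlarging the quantum group.

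We do not prove that all quantum groups between $O_n$ and $O_n^+$, or between $U_n$ and $U_n^+$, are easy. The classification is thus limited to the easy case, although the obstructions are not.

The paper is organized as follows. Sections 1-2 introduce the real forms and their locally compact models, and section 3 contains the existence results. In 4-6 we establish the obstruction and prove the classification. Sections 7-8 contain the results on compact subgroups, and some open questions.

\section*{0. Notation}

For a Hopf $*$-algebra $A$ we write $\Delta(x)=\sum x_1\otimes x_2$, and $\rho*\rho'=(\rho\otimes\rho')\Delta$ for the convolution of two homomorphisms. The Hopf $*$-algebra of a compact quantum group $K$ is denoted $\cO(K)$, its Haar state is $h$, and $L^2(K)$ has scalar product $\langle y,y'\rangle=h(y'^*y)$.

A \emph{point} of $A$ is a $*$-character $a:A\to\mathbb C$. The points form a group under convolution. A \emph{compact subgroup} of $A$ is a surjective Hopf $*$-morphism $\pi:A\to\cO(K)$. When $\cO(K)=\mathbb C\Gamma$ is a group algebra we call it a \emph{torus}. A torus gives a grading $A=\bigoplus_g A_g$, where $A_g=\{x\,|\,(\pi\otimes id)\Delta(x)=g\otimes x\}$.

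The canonical trace of a group von Neumann algebra is denoted $\tau$. For $X$ self-adjoint, $\tau(X\leq s)$ is the trace of the corresponding spectral projection, and similarly for $h$.

Throughout, $n=p+q$ with $p,q\geq1$, and $J={\rm diag}(J_1,\ldots,J_n)={\rm diag}(1_p,-1_q)$.

\section{Real forms}

We first recall the compact objects. The easy liberations of $O_n$ come from categories of pairings. Those of $U_n$ come from categories of two-colored pairings in which, once all legs are on one line, each string joins a white leg to a black leg.

For $w\geq0$, consider the two-colored pairings such that between the two ends of each string the numbers of white and black legs agree modulo $w$. They form a category \cite{mwe}, and we denote by $U_{n,w}$ the associated quantum group. In particular $U_{n,1}=U_n$.

\begin{theorem}
The easy liberations of $O_n$ and $U_n$ are subject to the following:
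\begin{enumerate}
\item Those of $O_n$ are $O_n,O_n^*,O_n^+$, where $O_n^*\subset O_n^+$ is defined by the relations $abc=cba$ between the coordinates.

\item Those of $U_n$ either are of the form $U_{n,w}$ with $w\geq1$, or contain $U_{n,0}$.
\end{enumerate}
\end{theorem}

Here (1) is from \cite{bve}, see also \cite[Theorem 6.5]{bcs}, and (2) is \cite[Main Theorem 2]{mwe}. We recall as well that $O_2^*=O_2^+$.

The next description is essentially known, from \cite{bdv}, \cite{bbi}. We set $\mathbb Z_0=\mathbb Z$, and we denote by $z$ the generator of $\mathbb Z_w$, viewed as a group-like unitary.

\begin{proposition}
We have embeddings of Hopf $*$-algebras as follows:
\begin{enumerate}
\item $\cO(O_n^*)\subset\cO(U_n)\rtimes\mathbb Z_2$, with $u_{ij}=g_{ij}z$ and $zg_{ij}z^{-1}=\bar g_{ij}$.

\item $\cO(U_{n,w})\subset\cO(U_n^{\mathbb Z_w})\rtimes\mathbb Z_w$, with $u_{ij}=g^{(0)}_{ij}z$ and $zg^{(k)}_{ij}z^{-1}=g^{(k+1)}_{ij}$.
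\end{enumerate}
\end{proposition}

\begin{proof}
The first assertion is proved in \cite[Section 4]{bdv}. For the second one, by Tannakian duality \cite{wo1} it suffices to find the fixed vectors of the tensor words in $g^{(0)}z$ and its conjugate.

We move all the letters $z$ to the right. If a leg is preceded by $k$ more white legs than black legs, it contributes $g^{(k)}$ when it is white, and $\bar g^{(k-1)}$ when it is black. By Schur--Weyl duality the fixed vectors are spanned by the pairings which match copies of $g^{(k)}$ with copies of $\bar g^{(k)}$, for each $k\in\mathbb Z_w$. These are the pairings defining $U_{n,w}$.
\end{proof}

Let us now change the signature. If $O_n\subset G$ then $J$ is a point of $G$, so $\theta(u)=JuJ$ defines an involutive Hopf $*$-automorphism of $\cO(G)$.

\begin{definition}
For $O_n\subset G\subset U_n^+$, we denote by $\cO(G(p,q))$ the Hopf algebra $\cO(G)$ with the new involution $x\to\theta(x^*)$. Its standard coordinates are the entries of $v=DuD^{-1}$, where $D={\rm diag}(1_p,i1_q)$.
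\end{definition}

From now on $*$ denotes the new involution, so that $v^*Jv=vJv^*=J$. For $G=O_n^+$ we obtain the universal algebra with these relations and with $v_{ij}=v_{ij}^*$. We call this real form $O^+(p,q)$; it is unrelated to the compact quantum group with the same name in \cite{bsk}. Adding the half-commutation relations gives $O^*(p,q)$. For the quantum groups in Theorem 1.1, the group of points of $G(p,q)$ is $O(p,q)$ or $U(p,q)$.

The \emph{diagonal torus} of $G(p,q)$ is obtained by setting $v_{ij}=0$ for $i\neq j$. It is a quotient $\mathbb C\Gamma$, with $v_{ii}\to\gamma_i$, and it is the same as that of $G$. For $O^+(p,q)$ we have $\Gamma=\mathbb Z_2^{*n}$.

\begin{proposition}
Proposition 1.2 holds for the real forms, with $u$ replaced by $v$ and $U_n$ replaced by $U(p,q)$. In this picture the diagonal torus is obtained by restricting functions to the diagonal matrices.
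\end{proposition}

\begin{proof}
The automorphism $\theta$ extends to the crossed products, by conjugating each copy of $U_n$ by $J$ and fixing $z$. The new involution turns $\cO(U_n)$ into $\cO(U(p,q))$. In case (1) the element $z$ then acts by $g\to(g^t)^{-1}=J\bar gJ$, and this becomes $g\to\bar g$ after conjugation by $D$.

The diagonal group of an easy quantum group is presented by the words in the $\gamma_i^{\pm1}$ whose indices fit some pairing of the category. By moving the letters $z$ to the right, we see that these are exactly the words which are trivial in the restrictions of the elements $g_{ii}z$, respectively $g^{(0)}_{ii}z$.
\end{proof}

In both crossed products we have, for any function $f$, and with $g=g^{(0)}$:
\begin{equation}\label{shift}
v_{ij}v_{kl}^*=g_{ij}\bar g_{kl},\qquad \sum_lJ_l\,v_{1l}\,f\,v_{1l}^*=zfz^{-1}.
\end{equation}
Thus all the functions $g^{(m)}_{ij}\bar g^{(m)}_{kl}$ belong to the $*$-algebra generated by $v$.

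\section{Locally compact models}

On a real algebraic group, the polynomials act on a dense subspace of $L^2$ which is stable under left translations. The following definition records this property.

\begin{definition}
A $*$-representation of $A$ is a nonzero pre-Hilbert space $\cS$, with completion $\cH$, which is a unital $A$-module satisfying $\langle x\xi,\eta\rangle=\langle\xi,x^*\eta\rangle$. It is called:
\begin{enumerate}
\item Invariant under a point $a$, if there is a unitary $V$ on $\cH$ with $V\cS=\cS$ and
$$V(x\xi)=\sum a(x_1)\,x_2V\xi.$$

\item Invariant under a compact subgroup $\pi:A\to\cO(K)$, if there is a unitary representation of $K$, written as an isometric coaction $\alpha:\cH\to L^2(K)\otimes\cH$, such that the operators $T_y=(h(y\,\cdot)\otimes id)\alpha$ with $y\in\cO(K)$ preserve $\cS$, and
$$T_y(x\xi)=\sum x_2\,T_{y\pi(x_1)}\xi.$$
\end{enumerate}
\end{definition}

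The last formula expresses the equality $\alpha(x\xi)=(\pi\otimes id)\Delta(x)\alpha(\xi)$. Observe that $T_1$ is the projection onto the invariant vectors.

For a torus, the operators $P_g=T_{g^{-1}}$ are orthogonal projections with sum $1$ which preserve $\cS$, and the condition reads $xP_k=P_{gk}x$ for $x\in A_g$.

According to \cite{kva}, a locally compact quantum group is a von Neumann algebra $M$ with a coassociative normal unital comultiplication, having a left invariant and a right invariant weight, both normal, semifinite and faithful. We denote the left one by $\varphi$.

\begin{definition}
A model of $A$ is a locally compact quantum group $(M,\Delta)$, with a faithful $*$-representation of $A$ on a dense subspace $\cS\subset L^2(M,\varphi)$, such that:
\begin{enumerate}
\item The closures $\bar x$ of the operators $x\in A$ are affiliated with $M$, and generate it.

\item $\Delta(\bar x)$ agrees with $\sum x_1\otimes x_2$ on the algebraic tensor product $\cS\otimes\cS$.
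\end{enumerate}
The model contains a point, or a compact subgroup, if $\cS$ is invariant under it, with $V$ or $\alpha$ induced by a $\varphi$-preserving automorphism of $M$, or action on $M$.

We call $G(p,q)$ locally compact if $\cO(G(p,q))$ has a model containing all its points and its diagonal torus.
\end{definition}

Our existence results produce models in this sense, while the nonexistence results in sections 5-6 use only Definition 2.1. We will need the following remark.

\begin{lemma}
Assume that $A$ has a $*$-representation invariant under a point $a$ and a torus $A\to\mathbb C\Gamma$. Then the same holds with $\Gamma$ replaced by any of its quotients.
\end{lemma}

\begin{proof}
Let $\bar\cS$ be the completion of $\cS$ for the seminorms $\|x\xi\|$, $x\in A$. Since the operators $x$ are closable, this is a $*$-representation contained in $\cH$. The operators $V^{\pm1}$ and $P_k$ are continuous for these seminorms, so they preserve $\bar\cS$, and satisfy the same relations there.

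For $x\in A_g$ and $F\subset\Gamma$ finite we have $\|x\sum_{k\in F}P_k\xi\|^2=\sum_{k\in F}\|P_{gk}x\xi\|^2$. Thus the sum $\sum_{k\in F}P_k\xi$ converges in $\bar\cS$ for any subset $F\subset\Gamma$. The required projections are obtained by letting $F$ run over the fibers of the quotient map.
\end{proof}

\section{Half-liberation}

In this section we construct the models. We treat together the following two situations:

(a) $L\subset U(p,q)$ is a real algebraic subgroup containing the scalars $Z=\mathbb T$, and stable under $\sigma(g)=\bar g$. Here we set $w=2$.

(b) $L=U(p,q)^w$ with $w\geq1$, $Z=\mathbb T^w$ is its center, and $\sigma$ is the cyclic shift.

In both cases we let $A_L\subset\cO(L)\rtimes_\sigma\mathbb Z_w$ be the Hopf $*$-algebra generated by the elements $v_{ij}=g_{ij}z$, where $g=g^{(0)}$ in case (b).

\begin{lemma}
The algebra $A_L$ has a model with tracial Haar weights, containing the points of $L$ fixed by $\sigma$. If $L$ contains all the diagonal unitary matrices, this model contains as well the torus obtained by restriction to these matrices.
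\end{lemma}

\begin{proof}
Consider $N=L^\infty(L)\rtimes\mathbb Z_w$, with $\Delta(fz^j)=\Delta(f)(z^j\otimes z^j)$. The expectation $E:N\to L^\infty(L)$ satisfies:
$$(id\otimes E)\Delta=\Delta E=(E\otimes id)\Delta.$$
Thus by composing $E$ with the left and right Haar integrals of $L$ we get left and right invariant weights on $N$. These are traces, because $\sigma$ has finite order and so preserves the Haar measures.

The algebra $N$ is graded by the group $\widehat Z\rtimes\mathbb Z_w$, the component of degree $(\chi,j)$ consisting of the elements $fz^j$ with $f$ homogeneous of type $\chi$ under $Z$. Since $Z$ is central, $\Delta$ maps each component $N_\lambda$ into $N_\lambda\bar\otimes N_\lambda$. The coordinates $v_{ij}$ all have the same degree. Let $\Lambda$ be the cyclic group generated by this degree, and let $M$ be the weakly closed span of the $N_\lambda$ with $\lambda\in\Lambda$.

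Then $M$ is a von Neumann algebra, and $\Delta(M)\subset M\bar\otimes M$. The compact subsets of $L$ invariant under $Z$ and $\sigma$ give central projections of $M$ which have finite weight and increase to $1$. Thus both weights remain semifinite on $M$, and $M$ is a locally compact quantum group.

Let $\cS$ be the span of the compactly supported elements of the $N_\lambda$, $\lambda\in\Lambda$. Then $A_L$ acts faithfully on $\cS$ by multiplication. Each $x\in A_L$ becomes an element of $M$ when cut by one of the above central projections, so $\bar x$ is affiliated with $M$. Condition (2) in Definition 2.2 follows from the formula of $\Delta$, a product of compact sets being compact.

We check now the generation property. By \eqref{shift} the functions in $A_L$ separate the points of $L/Z$, so they generate $L^\infty(L/Z)$. Each $\lambda\in\Lambda$ is the degree of the words of a certain length in the $v_{ij}$, or in their adjoints. These words are of the form $f_iz^j$, where $F=\sum|f_i|^2$ vanishes nowhere. Any $fz^j\in N_\lambda$ can then be written as $\sum_i(f\bar f_i/F)f_iz^j$, with coefficients which are functions on $L/Z$, and this gives the result.

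Finally, if $\sigma(a)=a$ then $fz^j\to f(a\,\cdot)z^j$ is a $\varphi$-preserving automorphism of $M$ which preserves $\cS$ and satisfies Definition 2.1 (1). If $L$ contains the diagonal group $C$, left translation by $C$ gives a $\varphi$-preserving grading of $M$ by $\widehat C\rtimes\mathbb Z_w$, whose projections preserve $\cS$. The degrees which occur are those lying over $\Lambda$. By \eqref{shift} these form the group generated by the restrictions of the $v_{ii}$, and we obtain the last assertion.
\end{proof}

We can now answer the question in \cite{bcs}. Any real algebraic group $G\subset GL_m(\mathbb R)$ embeds into $O(m,m)$, via $g\to g\oplus(g^{-1})^t$, and the half-commutation relations are stable under real linear changes of coordinates. So by a half-liberation of $G\subset O(p,q)$ we mean a Hopf $*$-quotient of $\cO(O^*(p,q))$ whose group of points is $G$. This allows any choice of defining relations.

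As in the commutative case, where the real points need not be Zariski dense, we must discard the elements which vanish in all bounded $*$-representations.

\begin{theorem}
Let $A$ be a half-liberation of a real algebraic group $G$, and let $A'$ be its quotient by the common kernel of its bounded $*$-representations. Then $A'$ has a model, with tracial Haar weights, which contains $G$.
\end{theorem}

\begin{proof}
Write $A=\cO(O^*(p,q))/I$, and let $A_0,A_1\subset A$ be the spans of the even and odd words in the coordinates. The algebra $A_0$ is commutative. The space $A_0\cap A_1$ is an ideal and a subcoalgebra, so the identity $\varepsilon(x)1=\sum S(x_1)x_2$ shows that it is $A$ or $0$. In the first case $A$ is commutative, $A'=\cO(G)$, and we can take $M=L^\infty(G)$.

In the second case $I$ is graded. Since $1=\sum_lJ_lv_{1l}^2$, it is generated by its even part $I_0$. By Proposition 1.4 this is a Hopf ideal of $\mathbb T$-invariant polynomials on $U(p,q)$, and by \eqref{shift} it is stable under $\sigma$. Its zero set $L$ is therefore a group as in (a), we have $L\cap O(p,q)=G$, and restriction gives a surjection $A\to A_L$.

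We claim that $A'=A_L$. The bounded $*$-representations of $A_L$ separate its elements, as one sees by using those induced from the points of $L$. Conversely, let $\rho$ be a bounded $*$-representation of $A$, and let $\chi$ be a character of the norm closure of $\rho(A_0)$. The matrix $m(a,b)=\chi\rho(ab)$, indexed by the coordinates, is positive, and half-commutation gives:
$$m(a,b)m(c,d)=m(c,b)m(a,d).$$
Thus $m(v_{ij},v_{kl})=g_{ij}\bar g_{kl}$ for a certain matrix $g$. The relation $vJv^*=J$ gives $g\in U(p,q)$, and the vanishing on $I_0$ gives $g\in L$.

Now if $x$ is an even or odd element of the kernel of $A\to A_L$, then $x^*x$ vanishes on $L$. It follows that $\chi\rho(x^*x)=0$ for all $\chi$, so $\rho(x)=0$. This proves the claim, and Lemma 3.1 applies.
\end{proof}

By combining Lemma 3.1 with Proposition 1.4, we obtain as well:

\begin{proposition}
The real forms of $O_n$, $O_n^*$ and $U_{n,w}$, $w\geq1$, are locally compact.
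\end{proposition}

\section{Classification: the recurrence criterion}

We turn to the obstruction. In this section $A$ is an arbitrary Hopf $*$-algebra.

On a Lie group, the coefficients of the regular representation between rapidly decreasing vectors are rapidly decreasing. The following lemma expresses this fact after restriction to a product $a_0Ka_1K\ldots Ka_k$, where all coordinates are bounded operators.

\begin{lemma}
Let $\cS$ be invariant under a compact subgroup $\pi:A\to\cO(K)$, and under points $a_0,\ldots,a_k$, with unitaries $V_0,\ldots,V_k$. We set:
$$\rho=a_0*\pi*a_1*\ldots*\pi*a_k:A\to\cO(K)^{\otimes k}.$$
For any unit vector $\xi\in\cS$ there is $\zeta\in L^2(K)^{\otimes k}$, of norm at most $1$, such that:
\begin{enumerate}
\item $\langle\zeta,y_1^*\otimes\ldots\otimes y_k^*\rangle=\langle V_kT_{y_k}\ldots V_1T_{y_1}V_0\xi,\xi\rangle$ for all $y_i\in\cO(K)$.

\item $\|\rho(x)\zeta\|\leq C(x)$ for all $x\in A$, where $C(x)$ depends only on $x$ and $\xi$.
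\end{enumerate}
\end{lemma}

\begin{proof}
Applying $V_0,\alpha,V_1,\ldots,\alpha,V_k$ in turn to the leg $\cH$ gives an isometry $W:\cH\to L^2(K)^{\otimes k}\otimes\cH$. Let $\zeta(\xi,\eta)$ be the partial scalar product of $W\xi$ with $\eta$. Then $\|\zeta(\xi,\eta)\|\leq\|\xi\|\|\eta\|$, and $\zeta=\zeta(\xi,\xi)$ satisfies (1).

Let $W_y$ be the operator in (1), extended linearly to $y\in\cO(K)^{\otimes k}$. By iterating the formulae in Definition 2.1 we get $W_y(x\xi)=\sum x_2W_{y\rho(x_1)}\xi$. Thus:
$$\sum S^{-1}(x_2)W_y(x_1\xi)=\sum S^{-1}(x_3)x_2W_{y\rho(x_1)}\xi=W_{y\rho(x)}\xi.$$
Since $\langle\rho(x)\zeta,y^*\rangle=\langle W_{y\rho(x)}\xi,\xi\rangle$, this gives:
$$\rho(x)\zeta=\sum\zeta\big(x_1\xi,\,S^{-1}(x_2)^*\xi\big).$$
We can therefore take $C(x)=\sum\|x_1\xi\|\,\|S^{-1}(x_2)^*\xi\|$, for a fixed expression of $\Delta(x)$.
\end{proof}

Given a point $a$ and a torus $\pi:A\to\mathbb C\Gamma$, we consider the homomorphisms
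$$\rho_m=(a*\pi*a^{-1}*\pi)^{*m}:A\to\mathbb C[\Gamma^{2m}].$$
Together with the trace $\tau$, these describe a random walk which alternates the steps $a^{\pm1}$ with independent uniform elements of the torus.

\begin{theorem}
Assume that $A$ has a $*$-representation invariant under $a$ and $\pi$. Then there is $c>0$ such that, for any self-adjoint $R\in A$ and any $\lambda>1$,
$$\tau\big(|\rho_m(R)|\leq\lambda^m\big)\geq c^{2m}/4$$
for all large $m$.
\end{theorem}

\begin{proof}
Choose $g\in\Gamma$ with $P_g\neq0$, a unit vector $\xi\in P_g\cS$, and $k\in\Gamma$ such that $c=\|P_kV\xi\|^2$ is nonzero. The operator $B=P_gV^{-1}P_kVP_g$ is positive and $\langle B\xi,\xi\rangle=c$, so Jensen's inequality gives:
$$\langle(P_gV^{-1}P_kV)^m\xi,\xi\rangle=\langle B^m\xi,\xi\rangle\geq c^m.$$
By Lemma 4.1, applied to $\rho_m$, the left term is $\langle\zeta,s\rangle$ for a certain element $s\in\Gamma^{2m}$.

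Let $E$ be the spectral projection in the statement. We have $\|Es\|=\tau(E)^{1/2}$, and for any $N$ we have $\|(1-E)\zeta\|\leq\lambda^{-Nm}\|\rho_m(R^N)\zeta\|$. Thus:
$$c^m\leq\tau(E)^{1/2}+C(R^N)\lambda^{-Nm}.$$
The result follows by choosing $N$ with $\lambda^{-N}<c$.
\end{proof}

Observe that $c$ does not depend on $R$. This will be essential in section 6.

\section{The free case}

Let $O_n\subset G\subset U_n^+$ be any compact quantum group, with diagonal group $\Gamma=\langle\gamma_1,\ldots,\gamma_n\rangle$. We fix an index $i$, we let $I=\{j\,|\,J_j=-J_i\}$, and we consider the following vectors, which are orthonormal for the usual scalar product and isotropic for $J$:
$$e_\pm=\frac{1}{\sqrt2}\Big(e_i\pm\frac{1}{\sqrt{|I|}}\sum_{j\in I}e_j\Big).$$
For $t>1$, the boost $a_t\in O(p,q)$ multiplies $e_\pm$ by $t^{\pm1}$, and fixes the vectors orthogonal to both.

We use an operator-valued version of the contraction argument of Furstenberg \cite{fur} and Tits \cite{tit}. Classically, a rotation can take the attracting direction of $a_t$ to that of $a_t^{-1}$, or leave it fixed, and the next step then cancels the previous one. In the regular representation of a nonamenable torus this cannot happen, even approximately.

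\begin{lemma}
Assume that the group $\langle\gamma_i^{-1}\gamma_j\,|\,j\in I\rangle$ is not amenable, and let $R=(ve_+)^*(ve_+)$. If $t$ is large enough, the walk associated to $a_t$ and to the diagonal torus satisfies $\rho_m(R)\geq4^{4m-1}$ for all $m\geq1$.
\end{lemma}

\begin{proof}
Let $d={\rm diag}(\gamma_1,\ldots,\gamma_n)$. For $e,e'\in\{e_+,e_-\}$ we have:
$$e'^*de=\frac12\,\gamma_i(1\pm s),\qquad s=\frac{1}{|I|}\sum_{j\in I}\gamma_i^{-1}\gamma_j.$$

We claim that $1\pm s$ is invertible on $\ell^2(\Gamma)$. If it is not bounded below, there are unit vectors with $\|s\xi_k\pm\xi_k\|\to0$. Since $s$ is an average of unitaries, we get $\|\gamma_i^{-1}\gamma_j\xi_k\pm\xi_k\|\to0$ for each $j\in I$. The vectors $|\xi_k|$ are then almost invariant under our subgroup, contradicting Kesten's criterion \cite{kes}. The same argument applies to $s^*$, and proves the claim. We fix $0<\kappa\leq1/2$ such that the inverses of the elements $e'^*de$ have norm at most $1/(2\kappa)$, and we take $t\geq2/\kappa^2$.

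Let $\mathcal B$ be the von Neumann algebra of $\Gamma^{2m}$, and let $d_k$ be the copy of $d$ in the $k$-th factor. Then:
$$\rho_m(v)=a_t\,d_1\,a_t^{-1}d_2\ldots a_t\,d_{2m-1}\,a_t^{-1}d_{2m}.$$

Consider a column in $\mathcal B^n$ of the form $(e+r)b$, where $e\in\{e_+,e_-\}$, the column $r$ has operator norm at most $\kappa$, and $b\in\mathcal B$ is invertible. We apply $a_t^{\pm1}d_k$ to it, and we set $e'=e_\pm$ accordingly. The element $f=e'^*d_k(e+r)$ is within $\kappa$ of $e'^*d_ke$, so it is invertible, with $\|f^{-1}\|\leq1/\kappa$. Since $a_t^{\pm1}$ is a contraction on $e'^\perp$, we have $a_t^{\pm1}d_k(e+r)=te'f+r'$ with $\|r'\|\leq2$. Thus:
$$a_t^{\pm1}d_k(e+r)b=\big(e'+r'(tf)^{-1}\big)\,tfb.$$
Here $\|r'(tf)^{-1}\|\leq2/(t\kappa)\leq\kappa$, so the new column is of the same form. Moreover $t\kappa\geq4$, so $\|(tfb)^{-1}\|\leq\|b^{-1}\|/4$.

Starting from $e_+$, after $2m$ steps we obtain $\rho_m(v)e_+=(e_++r)b$ with $\|r\|\leq1/2$ and $\|b^{-1}\|\leq4^{-2m}$. This gives $\rho_m(R)\geq b^*b/4\geq4^{4m-1}$.
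\end{proof}

\begin{theorem}
If $\cO(G(p,q))$ has a $*$-representation invariant under $O(p,q)$ and under the diagonal torus, then all the groups $\langle\gamma_i^{-1}\gamma_j\,|\,J_j=-J_i\rangle$, $i=1,\ldots,n$, are amenable. In particular, $O^+(p,q)$ has no such representation when $p+q\geq3$.
\end{theorem}

\begin{proof}
If one of these groups is not amenable, Lemma 5.1 gives $\tau(\rho_m(R)\leq2^m)=0$ for all $m\geq1$, contradicting Theorem 4.2.

For $O^+(p,q)$ with $n\geq3$ we can choose $i$ such that $I$ contains two indices $j,k$. The elements $\gamma_i\gamma_j,\gamma_i\gamma_k\in\mathbb Z_2^{*n}$ then generate a free group of rank $2$.
\end{proof}

The same proof applies to any Hopf $*$-algebra having $\cO(O^+(1,2))$ as a quotient, because the boosts and the torus can be pulled back, and $R$ can be lifted. This excludes for instance the free version of $GL_n(\mathbb R)$ for $n\geq3$, defined as the universal Hopf $*$-algebra having an $n\times n$ corepresentation with self-adjoint entries.

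\section{The unitary case}

It remains to discuss the quantum groups containing $U_{n,0}$. By Proposition 1.2 the quantum group $U_{n,0}$ is coamenable, and its diagonal group lies in the solvable group $\mathbb Z^n\wr\mathbb Z$, so Theorem 5.2 says nothing about it. However, a walk on its real form consists of infinitely many independent walks on $U(p,q)$, and these cannot all return together.

\begin{proposition}
If $U_{n,0}\subset G\subset U_n^+$, then $\cO(G(p,q))$ has no $*$-representation invariant under $U(p,q)$ and under the diagonal torus.
\end{proposition}

\begin{proof}
Assume that there is one. By Lemma 2.3 we can apply Theorem 4.2 with $\pi$ being the diagonal torus of the subgroup $U_{n,0}(p,q)$. We take for $a$ the matrix which fixes $e_2,\ldots,e_{n-1}$, and acts on the span of $e_1,e_n$ by:
$$\begin{pmatrix}\cosh1&\sinh1\\ \sinh1&\cosh1\end{pmatrix}.$$

We first look at the classical walk $X_m=a\,t_1a^{-1}t_2\ldots a\,t_{2m-1}a^{-1}t_{2m}$, where the $t_k$ are independent uniform diagonal unitary matrices. The set of vectors $xe_1+ye_n$ with $|x|=|y|$ is stable under $a^{\pm1}$ and under the $t_k$. Applying $a^{\pm1}t_k$ to such a vector multiplies its norm by a variable which, conditionally on the previous steps, has the law of
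$$Y=|\cosh1+e^{i\phi}\sinh1|,$$
with $\phi$ uniform. The Poisson kernel formula gives $\mathbb E(Y^{-2})=1$. Since $Y$ is not constant, the number $\delta=\mathbb E(Y^{-1})$ is less than $1$. Thus the Hilbert--Schmidt norm satisfies $\mathbb E(\|X_m\|^{-1})\leq\delta^{2m}$, and Markov's inequality gives:
$$\mathbb P\big(\|X_m\|^2\leq\delta^{-2m}\big)\leq\delta^m.$$

By \eqref{shift}, the functions $\|g^{(k)}\|^2$ with $k\geq1$ belong to $\cO(U_{n,0}(p,q))$. Let $R_k\in\cO(G(p,q))$ be self-adjoint lifts of them. Both $a$ and $\pi$ factor through $\cO(U_{n,0}(p,q))$: the first one maps each $g^{(k)}$ to $a$, and under $\pi$ and $\tau$ the $g^{(k)}$ become independent uniform diagonal matrices. It follows that the elements $\rho_m(R_k)$ are commuting independent copies of $\|X_m\|^2$. For $R=R_1+\ldots+R_N$ we obtain:
$$\tau\big(\rho_m(R)\leq\delta^{-2m}\big)\leq\delta^{Nm}.$$
This contradicts Theorem 4.2 as soon as $\delta^N<c^2$.
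\end{proof}

We can now state the main result.

\begin{theorem}
Let $G$ be an easy liberation of $O_n$ or $U_n$, and let $n=p+q$ with $p,q\geq1$. The following are equivalent:
\begin{enumerate}
\item $G(p,q)$ is locally compact.

\item $\cO(G(p,q))$ has a $*$-representation invariant under its points and its diagonal torus.

\item $G$ is one of the quantum groups $O_n$, $O_n^*$, or $U_{n,w}$ with $w\geq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(1)\Rightarrow(2)$ holds by definition, and $(3)\Rightarrow(1)$ is Proposition 3.3. If (3) fails then, by Theorem 1.1, either $G=O_n^+$ with $n\geq3$, or $G$ contains $U_{n,0}$. In the first case (2) fails by Theorem 5.2, and in the second case by Proposition 6.1.
\end{proof}

\section{Compact subgroups}

The examples excluded above are in some sense infinite dimensional. In this section we make this precise, for an arbitrary Hopf $*$-algebra $A$ and an arbitrary compact subgroup, under an assumption on the Haar weight.

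\begin{definition}
A model has polynomial volume growth if $\varphi$ is a trace, $\cS$ contains a nonzero positive element, and there is a self-adjoint $r\in A$ such that $\|\xi\|_1\leq\|r\xi\|_2$ for all $\xi\in\cS$.
\end{definition}

By Cauchy--Schwarz, the inequality holds when the reciprocal of some polynomial is square-integrable. This is the case on real algebraic groups, and hence for the models in section 3.

Conjugation by a point $a$ is the automorphism ${\rm Ad}_a(x)=\sum a(x_1)x_2a^{-1}(x_3)$. Classically, the functions which it expands vanish on a parabolic subgroup. The next result says that the $\varepsilon$-neighborhoods of this subgroup in $K$ have polynomial measure, with an exponent which does not depend on the number of equations used.

\begin{theorem}
Consider a model of $A$ with polynomial volume growth, containing a point $a$ and a compact subgroup $\pi:A\to\cO(K)$. For any $\lambda>1$ there is $\beta<\infty$ with the following property. If $f_1,\ldots,f_l\in A$ are eigenvectors of ${\rm Ad}_a$, with eigenvalues of modulus at least $\lambda$, then there is $c>0$ such that
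$$h\Big(\sum_i\pi(f_if_i^*)\leq\varepsilon\Big)\geq c\,\varepsilon^{\beta}$$
for all $0<\varepsilon<1$.
\end{theorem}

\begin{proof}
Let $\xi\in\cS$ be positive, with $\|\xi\|_2=1$, and let $\eta_m=T_1V^m\xi$. Both $V$ and $T_1$ preserve positivity and the trace, so:
$$\|\xi\|_1^2=\|\eta_m\|_1^2\leq\|r\eta_m\|_2^2\leq\|\eta_m\|_2\,\|r^2\eta_m\|_2.$$
The formulae in Definition 2.1 can be inverted, as follows:
$$xT_1\eta=\sum T_{\pi(S(x_1))}(x_2\eta),\qquad xV^m\xi=V^m\sum a^{-m}(x_1)x_2\xi.$$
Since $r^2$ lies in a finite dimensional subcoalgebra, these give $\|r^2\eta_m\|_2\leq Cb^m$ for certain constants $C$ and $b>1$. We conclude that $\|\eta_m\|_2^2\geq c_0b^{-2m}$, with $c_0>0$.

We apply now Lemma 4.1 to $\rho=a^m*\pi*a^{-m}=\pi\circ{\rm Ad}_a^m$. The resulting vector $\zeta_m\in L^2(K)$ satisfies:
$$\langle\zeta_m,1\rangle=\langle V^{-m}T_1V^m\xi,\xi\rangle=\|\eta_m\|_2^2.$$
Let $x=\sum f_if_i^*$. Then $x^N$ is a sum of eigenvectors of ${\rm Ad}_a$ with eigenvalues at least $\lambda^{2N}$. Applying Lemma 4.1 (2) to each of them, we get $\|\pi(x)^N\zeta_m\|\leq C_N\lambda^{-2Nm}$. By splitting $\zeta_m$ along the spectral projection of $\pi(x)$ on $[0,\lambda^{-m}]$, we obtain:
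$$c_0b^{-2m}\leq h\big(\pi(x)\leq\lambda^{-m}\big)^{1/2}+C_N\lambda^{-Nm}.$$
Choosing $N$ with $\lambda^N>b^2$ gives the result, with $\beta=4\log b/\log\lambda$.
\end{proof}

For tori this estimate has an algebraic meaning. We use the following consequence of the theorems of Gromov \cite{gro} and Varopoulos \cite[Chapter VI]{vsc}: if a finitely supported symmetric random walk has return probabilities bounded below by a power of the time, then its support generates a virtually nilpotent group.

\begin{theorem}
Consider a model of $A$ with polynomial volume growth, containing a point $a$ and a torus $\pi$. Let $v$ be a corepresentation of $A$ such that:
\begin{enumerate}
\item $\pi(v)={\rm diag}(\gamma_1,\ldots,\gamma_n)$.

\item $a(v)$ is diagonalizable, and has a single eigenvalue of maximal modulus, which is simple, and whose left eigenvector has no zero coordinate.
\end{enumerate}
Then the group generated by the elements $\gamma_i\gamma_j^{-1}$ is virtually nilpotent.
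\end{theorem}

\begin{proof}
Let $e$ be a unit vector with $e^*a(v)=te^*$, where $t$ is the dominant eigenvalue. Then $e^\perp$ has a basis of eigenvectors $b_k$ of $a(v)$, with eigenvalues $|t_k|<|t|$. We scale them so that $\sum b_kb_k^*\geq1-ee^*$.

The elements $f_k=e^*vb_k$ satisfy ${\rm Ad}_a(f_k)=(t/t_k)f_k$. With $d=\pi(v)$ and $s=e^*de=\sum_i|\langle e,e_i\rangle|^2\gamma_i$, we have:
$$\sum_k\pi(f_kf_k^*)\geq e^*d(1-ee^*)d^*e=1-ss^*.$$
The element $\mu=ss^*$ is a symmetric probability measure with support $\{\gamma_i\gamma_j^{-1}\}$, and $0\leq\mu\leq1$ as an operator. Since $\tau$ is a trace, the above inequality and Theorem 7.2 give $\tau(1-\mu\leq\varepsilon)\geq c\,\varepsilon^\beta$. Thus for $m\geq2$:
$$\tau(\mu^m)\geq\Big(1-\frac1m\Big)^mc\,m^{-\beta}\geq\frac c4\,m^{-\beta}.$$
The left term is the return probability at time $m$, and the result follows.
\end{proof}

This applies to $G(p,q)$ for any $O_n\subset G\subset O_n^+$, easy or not. Indeed, we can take for $a$ a boost in the plane spanned by $e_1+\ldots+e_p$ and $e_{p+1}+\ldots+e_n$. The elements $\gamma_i\gamma_j$ generate a subgroup of index at most $2$ of the diagonal group. So if $G(p,q)$ is locally compact, with polynomial volume growth, then its diagonal group is virtually nilpotent.

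\section{Concluding remarks}

The compact and noncompact liberation theories turn out to be quite different. Among the easy liberations of $O_n$ and $U_n$, those which have locally compact indefinite forms are exactly the ones obtained from a Lie group by twisting with a finite cyclic group. The free quantum groups have no such forms, apart from $O_2^+$.

Several questions remain:

\begin{enumerate}
\item The non-easy case. Easiness enters Theorem 6.2 only through the list in Theorem 1.1. In the orthogonal case it could be removed if $O_n^*$ is the only quantum group strictly between $O_n$ and $O_n^+$. The maximality of $O_n\subset O_n^*$ is proved in \cite{bbcc}.

\item Smaller models. Our obstruction uses the diagonal torus. We do not know whether $O^+(p,q)$ has a model which omits this torus, but contains $O(p,q)$ with its usual topology.

\item General Lie groups. Theorem 7.2 suggests a wider rigidity statement. If a model with polynomial volume growth contains a noncompact simple Lie group, with its usual topology and acting irreducibly in a generating corepresentation, must it be a finite twist of a Lie group?
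\end{enumerate}

\end{document}
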